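\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Tilings of the sphere by polygons of finitely many shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sphere has no arbitrarily fine tilings by a bounded number of shapes of polygons with a bounded number of sides. If the prototiles have at most $m$ corners in total, then a proportion $c(m)>0$ of all the tiles have diameter at least $c(m)$. The polygons need not be convex, and the tiling need not be edge-to-edge. The obstruction is local, and it is also present in the hyperbolic plane. It follows that the number of edge lengths in a geodesic dome must tend to infinity as the mesh is refined, and that Ruziewicz's Problem 60 in the Scottish Book has a negative answer for curvilinear polygons with a bounded number of corners. We also bound from below the diameter of congruent simplices that tile a sphere of any dimension face-to-face.
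\end{abstract}

\section{Introduction}

The edge-to-edge tilings of the sphere by congruent polygons are now all known. Triangles were classified in \cite{ua} and quadrilaterals in \cite{cly1}. The last family of pentagons was classified in \cite{cly2}, and independently by Liao, Shu and Wang \cite{lsw} together with its sequel. Beyond this setting, the classifications concern particular shapes, such as right triangles in non-edge-to-edge tilings \cite{dd}, curvilinear triangles \cite{jlwwy}, regular polygons \cite{aehj,lnp}, and kites combined with regular polygons \cite{bcl}.

In the classification for congruent polygons, the number of tiles is unbounded only for the earth map tilings and their modifications. Many tiles crowd around the poles, and the tiles become thinner without becoming shorter. Eppstein \cite{ep} proved a similar phenomenon for convex polyhedra with congruent isosceles faces. The underlying question goes back to Ruziewicz, who asked in Problem 60 of the Scottish Book \cite{sb} whether the sphere can be divided into congruent connected regions of arbitrarily small diameter. The design of geodesic domes raises the same question for several shapes: can a fixed number of panel shapes give arbitrarily fine tilings?

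With several shapes, a classification is out of reach. The area of a tile is no longer determined by the number of tiles, and different shapes may occur with very different sizes and frequencies. We show, without any classification, that long tiles are nevertheless unavoidable.

Let $X$ be the unit sphere or the hyperbolic plane, with curvature $\kappa=1$ or $\kappa=-1$. A \textbf{polygon} in $X$ is a closed disk whose boundary is cut by finitely many \textbf{corners} (at least one) into regular $C^2$ arcs, with all interior angles in $(0,2\pi)$. It is \textbf{straight} if the arcs are geodesic. It is \textbf{balanced} if the integrals of the geodesic curvature along its arcs add up to $0$. In particular, straight polygons are balanced.

A \textbf{patch} is a finite nonempty family of polygons with disjoint interiors, called tiles. We choose one \textbf{prototile} from each congruence class of tiles, with reflections allowed. The \textbf{complexity} of a patch or a tiling is the total number of corners of its prototiles. Thus $K$ shapes with at most $n$ sides each have complexity at most $Kn$. We never assume that tiles are convex or meet edge-to-edge.

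\begin{theorem}\label{thm1}
For every $m$ there is $c=c(m)>0$ with the following property. In any tiling of the sphere by $f$ straight polygons, of complexity at most $m$, at least $cf$ tiles have diameter at least $c$.
\end{theorem}

This is the case without boundary of the following local theorem. It says that small tiles cannot even fill a region of a curved surface, unless a fixed proportion of them lie on the boundary of the region.

\begin{theorem}\label{thm2}
For every $m$ there is $c=c(m)\in(0,1]$ with the following property. In any patch of $f$ balanced polygons on the sphere or in the hyperbolic plane, of complexity at most $m$, at least $cf$ tiles have diameter at least $c$ or have a corner on the boundary of the union of the patch.
\end{theorem}

\begin{corollary}\label{cor}
Let $c(m)$ be as in Theorem \ref{thm2}.
\begin{enumerate}
\item A tiling of the sphere by convex straight triangles with at most $\ell$ different side lengths has a tile of diameter at least $c(3\ell^3)$.
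\item If congruent copies of a polygon with at most $n$ corners tile the sphere, then its diameter is at least $c(n)$. The sides may be arbitrarily curved.
\item Let $P$ be a straight spherical polygon with at most $n$ corners and diameter $d<\frac12c(n)$. Then no patch of copies of $P$ covers a cap of radius greater than $4d/c(n)$.
\item A tiling of the hyperbolic plane by straight polygons, of complexity at most $m$, has a tile of diameter at least $\frac12c(m)$.
\end{enumerate}
\end{corollary}

A related argument applies in all dimensions.

\begin{theorem}\label{thm4}
For every $n\ge2$ there is $c_n>0$ such that, in any face-to-face tiling of $S^n$ by congruent simplices, the simplex has diameter at least $c_n$.
\end{theorem}

The constants come from compactness arguments, and we obtain no explicit values. We also do not settle Ruziewicz's problem in full: it remains open here for congruent tiles with no bound on the number of corners.

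\subsubsection*{Outline of the paper}

Section \ref{basic} collects the basic facts. In Section \ref{high} we assume a sequence of counterexamples to Theorem \ref{thm2}. We write vertices as integer vectors, as in the irrational angle lemma of \cite{lsw}, and we pass to limiting frequencies, as in Rao's work on plane pentagons \cite{rao}. This gives weights on the corners that add up to $0$ at every vertex of low degree, but not over a certain frequently used tile. The excess can only be absorbed by long fans of very small angles. In Section \ref{hyp} we see that fans have the wrong sign for this in the hyperbolic plane. In Section \ref{sph} we show that on the sphere many copies of that tile must lie close to the fans. Two of them then differ by a very small rotation, which forces the tile to be long. Theorem \ref{thm4} is proved in Section \ref{simplex}. The last section gives examples that show the role of the hypotheses.

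\section{Basic Facts}\label{basic}

For each tile $T$ of a patch we fix an isometry $g_T$ of $X$ that carries the prototile of $T$ onto $T$. The corners of $T$ are the images of the corners of the prototile. When we count the corners of a patch, corners of different tiles are counted separately, even if they are at the same point.

A corner is \textbf{outer} if it lies on the boundary of the union of the patch. A \textbf{vertex} is an interior point of this union at which some tile has a corner. Its \textbf{degree} is the number of corners there.

The tiles containing a vertex occupy consecutive sectors around it, of total angle $2\pi$. Each sector is a corner, except possibly for one \textbf{flat} sector of angle $\pi$, where a side passes through the vertex. By the Gauss--Bonnet formula, the angles of a balanced polygon $P$ with $n$ corners satisfy
\begin{equation}\label{gb}
\theta_1+\dots+\theta_n=(n-2)\pi+\kappa\area(P).
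\end{equation}

\begin{lemma}\label{balanced}
If congruent copies of a polygon tile the sphere, then the polygon is balanced.
\end{lemma}

\begin{proof}
A boundary point of a tile that is not a vertex lies on exactly two tiles. Near this point the two tiles share their boundary, and the geodesic curvatures with respect to their inward normals are opposite. So the integrals of the geodesic curvature, taken over all the tiles, add up to $0$. Congruent tiles have the same integral, and therefore it is $0$.
\end{proof}

We use the chord theorem of Hopf \cite{hopf}: if a compact connected subset of $\bb R^2$ contains two points that differ by $(\ell,0)$, then for every positive integer $n$ it contains two points that differ by $(\ell/n,0)$.

\begin{lemma}[Rotation Lemma]\label{rot}
Let $P$ be a spherical polygon, and let $\rho$ be a rotation of the sphere by an angle $\alpha\in(0,\pi]$. If $P$ and $\rho P$ have disjoint interiors, then
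\[
\area(P)\le\alpha\diam(P).
\]
\end{lemma}

\begin{proof}
The interior of $P$ contains neither fixed point of $\rho$. Let $x$ be the longitude about the axis of $\rho$, and let $z$ be the height along this axis. The area element is $dx\,dz$. The interior of $P$ is simply connected, so it lifts to a connected open subset $U$ of the strip $\bb R\times(-1,1)$, of the same area. By assumption, no two points of $U$ differ by $(\alpha,0)$.

If two points of $U$ differed by $(n\alpha,0)$ with $n\ge1$, then Hopf's theorem, applied to an arc joining them in $U$, would give a contradiction. So each horizontal slice of $U$ is disjoint from its translates by the nonzero multiples of $\alpha$, and it has measure at most $\alpha$. The values of $z$ on $U$ form an interval of length at most $\diam(P)$.
\end{proof}

The next lemma is the standard decomposition of a sequence of vectors by orders of magnitude.

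\begin{lemma}[Scale Lemma]\label{scale}
Let $\theta=\theta^{(k)}$ be a sequence of linear forms on a finite-dimensional real vector space. After passing to a subsequence, we can write
\[
\theta=t_1\lambda_1+\dots+t_s\lambda_s,
\]
where the nonzero linear forms $\lambda_i$ do not depend on $k$, and the numbers $t_i=t_i^{(k)}>0$ satisfy $t_{i+1}/t_i\to0$. If $s\ge1$, then $t_1/|\theta|\to1$ for a fixed Euclidean norm.
\end{lemma}

\begin{proof}
We use induction on the dimension of a subspace that contains all the $\theta^{(k)}$. If $\theta=0$ for infinitely many $k$, take $s=0$. Otherwise we may assume $\theta/|\theta|\to\lambda_1$. Put $t_1=\langle\theta,\lambda_1\rangle$, so that $t_1/|\theta|\to1$. The forms $\theta-t_1\lambda_1$ are orthogonal to $\lambda_1$ and have norm $o(t_1)$, and we apply the induction hypothesis to them.
\end{proof}

The \textbf{level} of a fixed vector $x$ is the least $i$ with $\lambda_i(x)\ne0$. It is $\infty$ if there is no such $i$. Then
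\begin{equation}\label{level}
\frac{\theta(x)}{t_i}\to\lambda_i(x)\ne0\ \text{ if $x$ has level $i<\infty$},
\qquad
\theta(x)=0\ \text{ if $x$ has level $\infty$}.
\end{equation}

\section{Vertices of high degree}\label{high}

In this section and the next two, we assume that Theorem \ref{thm2} fails for some $m$ and some $X$. So for every $k$ there is a patch of complexity at most $m$, with $f$ tiles, in which fewer than $f/k$ tiles have diameter at least $1/k$ or have an outer corner. We omit $k$ from the notation and pass to subsequences freely. Limits and the symbol $o(\cdot)$ refer to $k\to\infty$, and constants do not depend on $k$.

We may assume that the number of prototiles $P_j$ and the number of corners of each $P_j$ are constant. After decreasing $m$, the complexity is exactly $m$. We may also assume that the number $f_j$ of copies of $P_j$ satisfies $f_j/f\to\varphi_j$. We call $P_j$ \textbf{frequent} if $\varphi_j>0$. Frequent prototiles exist, and the choice of the patches implies the following.
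\begin{enumerate}
\item[(a)] There are at most $mf$ corners, and only $o(f)$ of them are outer.
\item[(b)] The diameter, and hence the area, of each frequent prototile tends to $0$.
\end{enumerate}

Give the corners of the prototiles the labels $1,\dots,m$, and let $\theta_1,\dots,\theta_m$ be their angles. Give flat sectors the label $0$, and put $\theta_0=\pi$. Let $e_0,\dots,e_m$ be the standard basis of $\bb R^{m+1}$, and let $\theta$ be the linear form with $\theta(e_i)=\theta_i$. For each prototile put
\[
a_j=2e_0+\sum_{i\text{ a corner of }P_j}(e_i-e_0).
\]
This vector does not depend on $k$, and \eqref{gb} says
\begin{equation}\label{areavec}
\theta(a_j)=\kappa\area(P_j).
\end{equation}

Apply the scale lemma to $\theta$. Since $\theta_0=\pi$ and all $\theta_i<2\pi$, the number $t_1$ lies between two positive constants, and $e_0$ has level $1$. The level of a corner with label $i$ means the level of $e_i$. It is finite, and the corresponding $\lambda$ is positive on $e_i$, because $\theta_i>0$. The angles of level $1$ are bounded away from $0$. So there is a constant $b$ such that no vertex has more than $b$ corners of level $1$.

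By (b) and \eqref{areavec}, the vectors $a_j$ of the frequent prototiles have finite levels, all at least $2$. Let $p\ge2$ be the least of these levels, and let it be the level of $a_1$, where $P_1$ is frequent. In other words, the area of $P_1$ has the largest order of magnitude among the frequent prototiles. We have
\begin{equation}\label{p1}
\frac{\area(P_1)}{t_p}\to\kappa\lambda_p(a_1)>0,
\end{equation}
and every frequent $P_j$ satisfies
\begin{equation}\label{freq}
\lambda_1(a_j)=\dots=\lambda_{p-1}(a_j)=0,\qquad\kappa\lambda_p(a_j)\ge0.
\end{equation}

We call a corner \textbf{fine} if its level is at least $p$, and \textbf{coarse} otherwise. There is a constant $C_0$ such that every fine corner satisfies
\begin{equation}\label{fine}
\theta_i\le C_0t_p,\qquad\lambda_p(e_i)\ge0.
\end{equation}

A \textbf{weight} is a linear combination $\mu$ of $\lambda_1,\dots,\lambda_s$, independent of $k$, such that $\mu(e_0)=0$. A corner with label $i$ has weight $\mu(e_i)$. The weights of the corners of $P_j$ add up to $\mu(a_j)$. We write $\mu(v)$ for the sum of the weights of the corners at a vertex $v$.

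\begin{lemma}[Weight Lemma]\label{weight}
Fix a weight $\mu$ and an integer $D$. For all large $k$, we have $\mu(v)=0$ at every vertex $v$ of degree at most $D$. Consequently
\begin{equation}\label{total}
\sum_jf_j\,\mu(a_j)=\sum_{\deg v>D}\mu(v)+o(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $n_i$ be the number of sectors with label $i$ at $v$, and put $x=\sum_in_ie_i-2e_0$. Then $\theta(x)=0$ and $\mu(x)=\mu(v)$. Since $n_0\le1$, only finitely many vectors $x$ can arise from vertices of degree at most $D$. By \eqref{level}, those of finite level have $\theta(x)\ne0$ for all large $k$, so they do not occur. All the others satisfy $\mu(x)=0$.

For \eqref{total}, add up the weights of all the corners, first by tiles and then by vertices. By (a), the outer corners contribute $o(f)$.
\end{proof}

\begin{lemma}\label{coarse}
There is a constant $C_1$ such that, for every fixed $D$, the vertices of degree greater than $D$ have at most $C_1f/D+o(f)$ coarse corners in total.
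\end{lemma}

\begin{proof}
By (a), there are at most $mf/D$ such vertices. So they have at most $bmf/D$ corners of level $1$. Let $N$ be the number of their corners with level between $2$ and $p-1$.

Take $\mu=u_1\lambda_1+\dots+u_{p-1}\lambda_{p-1}$. On a corner of level $q$, the forms $\lambda_1,\dots,\lambda_{q-1}$ vanish and $\lambda_q$ is positive. So we can choose $u_{p-1},u_{p-2},\dots,u_2$ in this order, such that $\mu(e_i)\ge1$ for every corner with level between $2$ and $p-1$. Then we choose $u_1$ such that $\mu(e_0)=0$. This last choice does not affect the corners of level at least $2$.

The weight $\mu$ vanishes on the fine corners. By \eqref{freq}, it also vanishes on $a_j$ for every frequent $P_j$. So the left side of \eqref{total} is $o(f)$, and we get
\[
o(f)\ge N-\frac{bmf}{D}\max_i|\mu(e_i)|.
\]
Since $\mu$ does not depend on $D$, the lemma follows.
\end{proof}

A \textbf{fan} is a maximal sequence of consecutive sectors at a vertex that are all fine corners. If all the sectors at a vertex are fine corners, we cut the cyclic sequence at an arbitrary place and regard it as one fan. The \textbf{length} of a fan is its number of corners.

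By a diagonal argument, we may assume that for every $n$, the number of corners at vertices of degree exactly $n$ is $q_nf+o(f)$, for some constant $q_n\ge0$. By (a), we have $\sum_nq_n\le m$.

\begin{lemma}[Fan Lemma]\label{fan}
For every $\eta>0$ there is $D$ with the following property. For every $L$ and all large $k$, all but at most $\eta f$ of the corners at vertices of degree greater than $D$ belong to fans of length at least $L$.
\end{lemma}

It is essential below that $D$ does not depend on $L$.

\begin{proof}
Choose $D$ such that $\sum_{n>D}q_n<\frac12\eta$. Given $L$, let $D'>D$. For large $k$, there are at most $\frac12\eta f$ corners at the vertices with degree in $(D,D']$.

A vertex has at most one flat sector, so its number of fans exceeds its number of coarse corners by at most one. By Lemma \ref{coarse}, the vertices of degree greater than $D'$ have at most $(C_1+m)f/D'+o(f)$ fans. So the number of their corners that are coarse, or that lie in fans of length less than $L$, is at most
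\[
\frac{C_1+L(C_1+m)}{D'}\,f+o(f).
\]
If $D'$ is chosen large enough, this is less than $\frac12\eta f$ for all large $k$.
\end{proof}

We now fix the weight
\[
\delta=\frac{1}{|\lambda_p(a_1)|}\left(\lambda_p-\frac{\lambda_p(e_0)}{\lambda_1(e_0)}\,\lambda_1\right),
\]
and we put $H=\max_i|\delta(e_i)|$ and $\varphi=\varphi_1>0$. Since $p\ge2$, it follows from \eqref{p1}, \eqref{freq} and \eqref{fine} that
\begin{equation}\label{delta}
\kappa\delta(a_1)=1,\qquad
\kappa\delta(a_j)\ge0\ \text{ for frequent }P_j,\qquad
\delta(e_i)\ge0\ \text{ for fine corners}.
\end{equation}

\section{Patches in the hyperbolic plane}\label{hyp}

\begin{proposition}\label{prophyp}
There is no sequence of patches as in Section \ref{high} in the hyperbolic plane.
\end{proposition}

\begin{proof}
Take $\eta=\varphi/(2H)$, and let $D$ be given by the fan lemma. Consider \eqref{total} with $\mu=\delta$. Since $\kappa=-1$, the left side is at most $-\varphi f+o(f)$ by \eqref{delta}. On the right side, all but $\eta f$ of the corners are fine and have nonnegative weight. So the right side is at least $-H\eta f+o(f)=-\frac12\varphi f+o(f)$, a contradiction.
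\end{proof}

\section{Patches on the sphere}\label{sph}

On the sphere, fans have the right sign to absorb the weight of the tiles, as they do at the poles of an earth map tiling. The contradiction has to come from geometry. The copies of $P_1$ need not take part in any fan, so we first have to locate them.

\begin{proposition}\label{propsph}
There is no sequence of patches as in Section \ref{high} on the sphere.
\end{proposition}

\begin{proof}
Fix an integer $R\ge8Hm/\varphi$, and put $\eta=\varphi/(8H)$. Let $D$ be given by the fan lemma. We call two tiles \textbf{linked} if they have corners at a common vertex of degree at most $D$. Distances between tiles are measured in the graph of links.

\subsubsection*{Step 1. Nearby tiles have boundedly many relative positions.}

Suppose $T$ and $T'$ are linked at a vertex $v$. We claim that the isometry $h=g_T^{-1}g_{T'}$ is determined by the following data:
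\begin{itemize}
\item the labels of the corners of $T$ and $T'$ at $v$;
\item whether $h$ preserves the orientation;
\item the labels of the at most $D$ sectors from $T$ to $T'$ around $v$, read in the direction that becomes counterclockwise after applying $g_T^{-1}$.
\end{itemize}
Indeed, $h$ sends a known corner of the prototile of $T'$ to a known corner of the prototile of $T$. The angles of the sectors determine the image of the direction bisecting that corner. An isometry is determined by the image of one point, the image of one direction at this point, and its effect on the orientation. This proves the claim.

So there is a constant $M$, depending only on $m$, $D$ and $R$, and for every $k$ a set $\Sigma$ of at most $M$ isometries, such that
\begin{equation}\label{sigma}
g_T^{-1}g_{Y}\in\Sigma\quad\text{whenever the tiles $T$ and $Y$ are at distance at most $R$.}
\end{equation}
We now fix an integer $L>4m^2M/\varphi$, and we call a fan \textbf{long} if its length is at least $L$.

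\subsubsection*{Step 2. Many copies of $P_1$ are close to long fans.}

Let $\mc S_0$ be the set of tiles that have a corner in a long fan. Let $\mc S_r$ be the set of tiles at distance exactly $r$ from $\mc S_0$. The sets $\mc S_1,\dots,\mc S_R$ are disjoint, so there is $r\in\{0,\dots,R-1\}$ with $|\mc S_{r+1}|\le f/R$. Let $\mc U$ be the set of tiles outside $\mc S_0\cup\dots\cup\mc S_r$, and let $u$ be the number of copies of $P_1$ in $\mc U$.

Let $W$ be the total $\delta$-weight of the corners of the tiles in $\mc U$. Adding by tiles and using \eqref{delta} with $\kappa=1$, we get $W\ge u-o(f)$. On the other hand, these corners are of four kinds.
\begin{enumerate}
\item Outer corners. There are $o(f)$ of them.
\item Corners at vertices of degree greater than $D$. They are not in long fans, so by the fan lemma there are at most $\eta f$ of them.
\item Corners at those vertices of degree at most $D$ where every corner belongs to a tile in $\mc U$. By the weight lemma, their total weight is $0$.
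\item Corners at the other vertices of degree at most $D$. A tile in $\mc U$ with such a corner is linked to a tile outside $\mc U$, and so it lies in $\mc S_{r+1}$. There are at most $mf/R$ of these corners.
\end{enumerate}
Therefore
\[
u\le H\eta f+\frac{Hmf}{R}+o(f)\le\tfrac14\varphi f+o(f).
\]
The patch has $\varphi f+o(f)$ copies of $P_1$. So for large $k$, at least $\frac12\varphi f$ of them are at distance at most $R$ from $\mc S_0$.

\subsubsection*{Step 3. Two copies of $P_1$ differ by a very small rotation.}

Divide each long fan into \textbf{blocks} of consecutive corners, each with at least $L$ and at most $2L$ corners. There are at most $mf/L$ blocks.

For each copy $Y$ of $P_1$ found in Step 2, choose a tile $T\in\mc S_0$ at distance at most $R$ from $Y$, and a corner of $T$ in a block. We record the block, the label of this corner, whether $g_T$ preserves the orientation, and the isometry $g_T^{-1}g_Y$. By \eqref{sigma}, the number of possible records is at most
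\[
\frac{mf}{L}\cdot m\cdot2\cdot M<\tfrac12\varphi f.
\]
So two different copies $Y$ and $Y'$ have the same record. Let $T$ and $T'$ be the tiles chosen for them, and let $v$ be the vertex of their common block.

The tiles $T$ and $T'$ have corners with the same label at $v$. So the isometry $\rho=g_{T'}g_T^{-1}$ fixes $v$ and carries the sector of $T$ to the sector of $T'$. It preserves the orientation, and hence it is a rotation about $v$. Both sectors lie in one block, so by \eqref{fine} the angle $\alpha$ of $\rho$ satisfies
\[
\alpha\le2LC_0t_p.
\]
The equality $g_T^{-1}g_Y=g_{T'}^{-1}g_{Y'}$ gives $\rho g_Y=g_{Y'}$, and so $\rho Y=Y'$. Since $Y\ne Y'$, we have $\alpha>0$. The tiles $Y$ and $Y'$ have disjoint interiors, and the rotation lemma gives
\[
\frac{\area(P_1)}{t_p}\le2LC_0\diam(P_1).
\]
By \eqref{p1}, the left side has a positive limit. By (b), the right side tends to $0$, a contradiction.
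\end{proof}

Propositions \ref{prophyp} and \ref{propsph} prove Theorem \ref{thm2}. Theorem \ref{thm1} follows, because the union of a tiling of the sphere has no boundary.

\begin{proof}[Proof of Corollary \ref{cor}]
For the first statement, a convex spherical triangle is determined by its side lengths, so the complexity is at most $3\ell^3$. The second statement follows from Lemma \ref{balanced} and Theorem \ref{thm2}.

For the third statement, put $c=c(n)$, and suppose that a patch covers a cap $B(r)$ of radius $r>4d/c$. Since $4d/c+d<\frac52$, we may decrease $r$ so that $r+d<\pi$. Keep only the tiles that meet $B(r)$. They still cover $B(r)$, and they lie in the concentric cap $B(r+d)$. A tile with an outer corner misses the interior of $B(r-d)$. All the tiles have the same area, so the proportion of tiles with an outer corner is at most
\[
\frac{\area B(r+d)-\area B(r-d)}{\area B(r)}=2\sin d\,\cot\frac r2\le\frac{4d}{r}<c.
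\]
Since $d<c$, this contradicts Theorem \ref{thm2}.

For the fourth statement, let $d$ be the largest diameter of a tile, and suppose $d<\frac12c(m)$. Let $N(r)$ be the number of tiles that meet the closed disk $B(r)$ of radius $r$ about a fixed point. These tiles lie in $B(r+d)$ and their areas are bounded below, so $N(r)=O(e^r)$. Hence there is $r$ with $N(r+d)\le e^{2d}N(r)$. In the patch of all the tiles that meet $B(r+d)$, a tile that meets $B(r)$ has no outer corner. So the proportion of tiles with an outer corner is at most $1-e^{-2d}<c(m)$, contradicting Theorem \ref{thm2}.
\end{proof}

\section{Tilings by congruent simplices in any dimension}\label{simplex}

A \textbf{ridge} is a face of dimension $n-2$. We write $\theta_F$ for the dihedral angle of a simplex in $S^n$ at a ridge $F$, and $V$ for the volume of the simplex. The role of \eqref{gb} is played by Schl\"afli's formula \cite{milnor}, which says that along any smooth family of simplices
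\begin{equation}\label{schlafli}
(n-1)\,dV=\sum_F\vol(F)\,d\theta_F.
\end{equation}
Here a point has volume $1$.

Let $G$ be the Gram matrix of the vertices of the simplex, regarded as unit vectors, and let $G_F$ be the Gram matrix of the vertices of $F$. As the diameter $d$ tends to $0$, central projection gives, uniformly in the shape,
\[
V=(1+o(1))\frac{\sqrt{\det G}}{n!},\qquad
\vol(F)=(1+o(1))\frac{\sqrt{\det G_F}}{(n-2)!}.
\]
The projections of the two vertices outside $F$ to the orthogonal complement of the linear span of $F$ have lengths at most $d$, and the angle between them is $\theta_F$. So $\sqrt{\det G}\le d^2\sin\theta_F\sqrt{\det G_F}$. For small $d$, we conclude that
\begin{equation}\label{thin}
V\le C\,d^2\,\theta_F\vol(F)\quad\text{for every ridge }F,
\end{equation}
where $C$ depends only on $n$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose there is a sequence of such tilings with $d\to0$. Label the vertices of the prototile. After passing to a subsequence, the same pairs of its edges have equal lengths throughout, and each $\theta_F$ converges.

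The type of a ridge of the tiling is the vector $t=(t_F)$ that counts how often each ridge $F$ of the prototile occurs there. Its degree is $\sum_Ft_F$. We have $\sum_Ft_F\theta_F=2\pi$, and all the $F$ with $t_F>0$ are congruent. By a diagonal argument, we may assume that for every $t$ there are $x_tf+o(f)$ ridges of type $t$, where $f$ is the number of tiles. Each $F$ occurs $f$ times in total, so
\[
\psi_F=1-\sum_tx_tt_F\ge0.
\]
If $\theta_F$ has a positive limit, then $F$ occurs boundedly often at each ridge of the tiling. At most $\binom{n+1}2f/D$ ridges have degree greater than $D$, for every $D$, and it follows that $\psi_F=0$. Therefore $\theta_F\to0$ whenever $\psi_F>0$.

Choose finitely many types with $x_t>0$ that span the same linear space as all such types. Let $Z$ be the set of the tuples $(G,(\cos\theta_F)_F)$ of those simplices that satisfy the above equalities between edge lengths, and that satisfy $\sum_Ft_F\theta_F\in2\pi\bb Z$ for the chosen types. The set $Z$ is semi-algebraic, and it contains all but finitely many terms of our sequence. The curve selection lemma \cite[Theorem 2.5.5]{bcr} states that every point in the closure of a semi-algebraic set is the end point of a continuous semi-algebraic curve in the set. So $Z$ contains such a curve, with parameter $s>0$, along which $d\to0$ as $s\to0$, and $\theta_F\to0$ whenever $\psi_F>0$. For small $s$ the curve is smooth, and semi-algebraic functions along it have Puiseux expansions.

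Let $t$ be any type with $x_t>0$. Along the curve we have $\sum_Ft_F\theta_F'=0$, and all the ridges $F$ with $t_F>0$ remain congruent. So $\sum_Ft_F\vol(F)\,\theta_F'=0$. Multiplying by $x_t$, summing over $t$ and subtracting from \eqref{schlafli}, we get
\[
(n-1)V'=\sum_F\psi_F\vol(F)\,\theta_F'.
\]
Since $V>0$ and $V\to0$, some $\psi_F$ is positive. For each $F$ with $\psi_F>0$, the Puiseux expansions of $\sin\theta_F$ and $\sqrt{\det G_F}$ give
\[
\theta_F\sim As^\alpha,\qquad\theta_F'\sim A\alpha s^{\alpha-1},\qquad\vol(F)\sim Bs^\beta,
\]
with $A,B,\alpha>0$ and $\beta\ge0$ depending on $F$. So all the nonzero terms in the sum are positive for small $s$. Integrating one of them shows that $V$ is at least a positive constant times $\theta_F\vol(F)$. Since $d\to0$, this contradicts \eqref{thin}.
\end{proof}

\section{Some examples}\label{examples}

The following examples show how the results depend on the complexity.

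\begin{enumerate}
\item The constant $c(m)$ must tend to $0$. Take the points of the sphere with longitudes $2\pi i/n$ and colatitudes $\pi j/n$. Join neighbouring points on each meridian and on each parallel by geodesic arcs. For large $n$ this gives a tiling by triangles and quadrilaterals of at most $n$ shapes, all of diameter $O(1/n)$. So the best constant in Theorem \ref{thm1} is $O(1/m)$.

\item In Theorem \ref{thm1} it is not enough to bound the number of shapes. Project a very low prism over a regular $n$-gon onto its circumscribed sphere. We get a tiling by two $n$-gons and $n$ small congruent quadrilaterals. It has two shapes, and only two of its tiles are large.

\item In the hyperbolic plane, the bound on the number of corners is needed even for one shape. We use a variant of B\"or\"oczky's tiling \cite{bo}. In the upper half plane, put $q=(n+1)/n$ and $s=1/n^2$. For each $j\in\bb Z$, join the consecutive points $(isq^j,q^j)$, $i\in\bb Z$, by geodesic segments. The resulting broken lines are disjoint, because $\sqrt{1+s^2/4}<q$. Cut the strip between the $j$-th and the $(j+1)$-st line along the vertical geodesics $x=i(n+1)sq^j$. Each piece has $n+1$ segments below and $n$ segments above. The pieces are congruent straight polygons with $2n+3$ corners and diameter $O(1/n)$.
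\end{enumerate}

By the last example, a negative answer to Ruziewicz's problem for unrestricted polygons would need an argument that, unlike Theorem \ref{thm2}, distinguishes the sphere from the hyperbolic plane.

\end{document}
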